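\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\RP{{\mathbb{RP}}}
\def\cT{{\mathcal T}}
\def\del{{\partial}}
\def\lk{{\mathrm{lk}}}

\begin{document}

\title[Definite surfaces in closed 3-manifolds]{Alternating links and definite surfaces in closed 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.} Greene showed that if a link with irreducible complement in a $\bZ/2$ homology sphere bounds definite surfaces of both signs, then it is an alternating link in $S^3$. We remove the hypothesis on the ambient manifold. In any closed, oriented 3-manifold, such a link is alternating on a closed surface whose Euler characteristic and mod 2 homology class are determined by the definite surfaces. If this surface is two-sided, then it has least genus in its integral homology class. In particular, Greene's conclusion holds whenever the definite surfaces are homologous mod 2. By contrast, every nonzero mod 2 class in every rational homology sphere arises from hyperbolic knots on one-sided surfaces of unbounded genus.

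\medskip

\noindent {\bf MSC classes:} 57K10, 57K20, 57K30, 57K32, 11H55

\section{Introduction.}

\begin{center}
{\em What do definite surfaces detect outside of the 3-sphere?}
\end{center}

Fox asked for a description of alternating links that does not mention diagrams, and Greene \cite{greene} and Howie \cite{howie} each supplied one. Greene considers a link with irreducible complement in a $\bZ/2$ homology sphere $Y$ that bounds two surfaces whose Gordon-Litherland pairings are definite of opposite signs. He proves that $Y=S^3$ and that the two surfaces are the chessboard surfaces of an alternating diagram. Ito \cite{ito} and Kim \cite{kim} gave related characterizations of almost alternating and toroidally alternating knots in $S^3$, and Boden and Karimi \cite{bk} proved the analogue of Greene's theorem in thickened orientable surfaces. Here we allow $Y$ to be any closed, connected, oriented 3-manifold.

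Call a compact surface $S\subset Y$ {\em null} if all of its loops are rationally null-homologous in $Y$. This condition makes linking numbers available, and it is automatic in a rational homology sphere. A null surface has a Gordon-Litherland pairing, with signature $\sigma(S)$, and an Euler number $e(S)$. Put $\xi(S)=\sigma(S)+\frac12e(S)$. We call $S$ {\em definite} if it is connected and null and its pairing is definite. A {\em chessboard diagram} is an alternating diagram on a closed, connected surface in $Y$, possibly one-sided, together with a chessboard coloring whose white and black surfaces are both connected. Sections \ref{s: pairing} and \ref{s: diagrams} spell out these definitions.

\begin{thm}
\label{t: main}
Suppose that a link $L\subset Y$ bounds a positive definite surface $S_+$ and a negative definite surface $S_-$, and put $\zeta=[S_++S_-]\in H_2(Y;\bZ/2)$. Then $L$ has an alternating diagram on a closed, connected, embedded surface $F$ with
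\[
[F]=\zeta \quad\text{and}\quad 2-\chi(F)=\xi(S_+)-\xi(S_-),
\]
such that the following hold.
\begin{enumerate}
\item If $F$ is two-sided, then it has least genus in its integral homology class.
\item If $Y\setminus L$ is irreducible and $\zeta=0$, then $Y=S^3$ and $F$ is a sphere.
\item If $Y\setminus L$ is irreducible, and either $\zeta=0$ or $Y$ is a rational homology sphere, then the diagram is a chessboard diagram whose surfaces are isotopic rel boundary to $S_+$ and $S_-$.
\end{enumerate}
\end{thm}

\noindent
Greene's theorem is the case in which $H_2(Y;\bZ/2)=0$. Part (1) also recovers the alternating diagram in the theorem of Boden and Karimi (Example \ref{e: thickened}). The conclusion of (3) can fail when $\zeta\ne0$ and $b_1(Y)>0$ (Example \ref{e: crossing}).

In a rational homology sphere, $\xi(S)$ depends only on the class of $S$ in $H_2(Y,L;\bZ/2)$, and Theorem \ref{t: main} becomes a characterization.

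\begin{thm}
\label{t: iff}
Let $L$ be a link with irreducible complement in a rational homology sphere $Y$, and let $\phi_\pm\in H_2(Y,L;\bZ/2)$ be classes of spanning surfaces. If $L$ has a chessboard diagram on $F$ with white surface in $\phi_+$ and black surface in $\phi_-$, then
\[
2-\chi(F)\ge\xi(\phi_+)-\xi(\phi_-).
\]
Some such diagram attains equality if and only if $\phi_+$ contains a positive definite surface and $\phi_-$ contains a negative definite surface.
\end{thm}

\noindent
The first new case concerns the alternating links in $\RP^3$, which Drobotukhina introduced \cite{drob}.

\begin{cor}
\label{c: rp3}
A link with irreducible complement in a rational homology sphere $Y$ bounds $\pm$-definite surfaces $S_\pm$ with $\xi(S_+)-\xi(S_-)=1$ if and only if $Y=\RP^3$ and the link has a chessboard diagram on a projective plane.
\end{cor}

One might guess from Theorem \ref{t: main}(1) that a one-sided $F$ also has least genus, or that few rational homology spheres can occur. Both guesses are wrong.

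\begin{thm}
\label{t: realize}
Let $Y$ be a rational homology sphere and $\zeta\in H_2(Y;\bZ/2)$ a nonzero class. Then infinitely many hyperbolic knots in $Y$ bound $\pm$-definite surfaces $S_\pm$ with $[S_++S_-]=\zeta$, and $\xi(S_+)-\xi(S_-)$ takes arbitrarily large values on them.
\end{thm}

\begin{cor}
A rational homology sphere $Y$ contains a link with irreducible complement that bounds definite surfaces of both signs if and only if $Y=S^3$ or $H_1(Y;\bZ)$ has even order. \qed
\end{cor}

\noindent
When $b_1(Y)>0$, we do not determine which pairs $(Y,\zeta)$ occur. Proposition \ref{p: seifert} restricts the two-sided surfaces that can arise, whereas every null one-sided surface arises after adding handles (Lemmas \ref{l: split} and \ref{l: twist}).

\medskip

\noindent
{\bf Organization.}
Section \ref{s: pairing} sets up the pairing. Section \ref{s: diagrams} builds $F$ from $S_+\cup S_-$, starting from the construction of Greene and Howie. Section \ref{s: proof} shows that a two-sided $F$ has nonsingular Seifert form and deduces Theorems \ref{t: main} and \ref{t: iff}. Section \ref{s: lattices} proves Theorem \ref{t: realize} with the help of the $E_8$ lattice.

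\noindent
{\bf Convention.}
Links are nonempty, and homology has rational coefficients unless we indicate otherwise. The genus of a disconnected surface is the sum of the genera of its components.

\section{The Gordon-Litherland pairing in a 3-manifold.}
\label{s: pairing}

Two disjoint, rationally null-homologous 1-cycles in $Y$ have a symmetric, rational linking number. Let $S\subset Y$ be a compact surface, and let $p_S$ denote the projection to $S$ of its unit normal bundle, viewed as a surface in $Y\setminus S$. Following Gordon and Litherland \cite{gl}, set
\[
\langle a,b\rangle_S=\lk(a,p_S^{-1}(b)), \qquad |a|_S=\langle a,a\rangle_S.
\]
This is a symmetric bilinear pairing on the kernel of $H_1(S)\to H_1(Y)$, hence on all of $H_1(S)$ when $S$ is null. If $S$ is two-sided, then this kernel also carries the Seifert form $V(a,b)=\lk(a,b^+)$, where $b^+$ is the push-off to a chosen side. With a suitable orientation of $S$,
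\begin{equation}
\label{e: V}
V(a,b)+V(b,a)=\langle a,b\rangle_S, \qquad V(a,b)-V(b,a)=a\cdot b.
\end{equation}

Suppose that $S$ is null and spans $L=K_1\cup\dots\cup K_m$. It induces the framing $\frac12|K_i|_S$ on $K_i$, and we set $e(S)=-\frac12\sum_i|K_i|_S$.

The next result is due to Gordon and Litherland for $S^3$. It appears in \cite{greene} for $\bZ/2$ homology spheres, and \cite{bck} contains an analogue for thickened surfaces. We include the standard argument.

\begin{prop}
\label{p: xi}
If $Y$ is a rational homology sphere, and $S$ and $S'$ are spanning surfaces for $L$ with the same class in $H_2(Y,L;\bZ/2)$, then $\xi(S)=\xi(S')$.
\end{prop}

\begin{proof}
Let $X$ be the exterior of $L$. The surfaces have the same class in $H_2(X,\del X;\bZ/2)$, so their framings on each $K_i$ differ by an even integer. Attaching a small half-twisted band adds a summand $\langle\pm1\rangle$ to the pairing and changes one framing by $\pm2$. It preserves both $\xi$ and the homology class, so we may assume that $S$ and $S'$ agree on $\del X$.

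Now $S\cap X$ and $S'\cap X$ are transverse zero sets of sections of one real line bundle over $X$. On each boundary torus, the sections vanish along the same curve, so they differ by a nowhere zero function. Sliding the curve once around the torus reverses the sign of a section. Hence the two sections can be joined by a generic path whose zero sets on $\del X$ move by isotopy. It follows that $S$ and $S'$ are related by isotopies, births and deaths of spheres, and additions and removals of tubes. None of these moves changes $e$.

Suppose that $S_1$ results from $S_0$ by adding a tube with meridian $\mu$. Up to sign, $\langle\mu,a\rangle_{S_1}$ is the algebraic number of times that $a$ runs over the tube. Thus $|\mu|_{S_1}=0$, and $\mu^\perp/\bQ\mu$ is isometric to $H_1(S_0)$. Therefore $\sigma(S_1)=\sigma(S_0)$.
\end{proof}

\section{Definite surfaces and diagrams.}
\label{s: diagrams}

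Let $F\subset Y$ be a closed, connected surface. A link in general position in the normal interval bundle of $F$ projects to a {\em diagram} on $F$. The diagram is {\em alternating} if each of its edges runs from an overcrossing to an undercrossing, as measured by a normal direction chosen continuously along that edge. A {\em chessboard coloring} assigns white or black to each region, with different colors on the two sides of every strand. Joining the regions of one color by half-twisted bands at the crossings produces spanning surfaces $W$ and $B$. The handedness of a band depends only on the orientation of $Y$, and the two bands at a crossing have opposite handedness. In a {\em chessboard diagram}, we require that $W$ and $B$ are connected and that all white bands have the handedness that gives the signs in \eqref{e: flows} below. We call such bands {\em positive}. This requirement makes the diagram alternating.

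Orient the cores of the bands. For $u\in H_1(W)$, let $\bar u\in H_1(F)$ be its projection, and let $u_x$ be the algebraic number of times that it runs over the band at the crossing $x$. Define $\bar v$ and $v_x$ in the same way for $v\in H_1(B)$. If $W$ and $B$ are null, then
\begin{equation}
\label{e: flows}
|u|_W=|\bar u|_F+\sum_xu_x^2, \qquad |v|_B=|\bar v|_F-\sum_xv_x^2.
\end{equation}
Indeed, represent $u$ by a cycle in the union of the white regions and the cores of the white bands, which lies in both $W$ and $F$. The cycles $p_W^{-1}(u)$ and $p_F^{-1}(u)$ agree away from the bands. Along the band at $x$, the two push-offs each make a half turn, so the cycles differ there by $u_x$ meridians of the core. This gives the first formula, and the second is similar (compare \cite[Theorem 1]{gl}).

White and black cycles meet in $F$ only at crossings. Thus, if $F$ is oriented, we can orient the cores so that
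\begin{equation}
\label{e: dot}
\bar u\cdot\bar v=\sum_xu_xv_x.
\end{equation}

Let $c$ be the number of crossings. By \eqref{e: flows}, each crossing contributes $4$ to $\sum_i(|K_i|_W-|K_i|_B)$. Also, the closures of the white and black parts of $F$ are homotopy equivalent to $W$ and $B$, and they meet in a graph of Euler characteristic $-c$. Hence
\begin{equation}
\label{e: count}
2c=e(B)-e(W), \qquad 2-\chi(F)=b_1(W)+b_1(B)-c.
\end{equation}

\begin{prop}
\label{p: bound}
A chessboard diagram on $F$ with null surfaces $W$ and $B$ satisfies $2-\chi(F)\ge\xi(W)-\xi(B)$, with equality if and only if $W$ is positive definite and $B$ is negative definite.
\end{prop}

\begin{proof}
By \eqref{e: count}, the two sides differ by $(b_1(W)-\sigma(W))+(b_1(B)+\sigma(B))$.
\end{proof}

Now let $S_\pm$ be as in Theorem \ref{t: main}, and let $X$ be the exterior of $L$. Isotope the surfaces rel boundary so that they are unions of radial segments in $\nu(L)$, meet minimally on $\del X$, and are transverse in $X$. Then $S_+\cap S_-\cap X$ consists of arcs and circles. Among all such positions, fix one with the fewest circles.

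The following Lemma extracts the local part of the arguments of Greene \cite{greene} and Howie \cite{howie}.

\begin{lem}
\label{l: immersed}
The surfaces $S_+$ and $S_-$ are the white and black surfaces of a chessboard diagram of $L$ on a closed, connected, immersed surface $F_0$. The self-intersections of $F_0$ are the circles of $S_+\cap S_-\cap X$. Each circle bounds orientable subsurfaces $S_+'\subset S_+$ and $S'_-\subset S_-$, each contained in a region of the diagram.
\end{lem}

\begin{proof}
On each $K_i$, the framing of $S_+$ minus that of $S_-$ is $\frac12(|K_i|_{S_+}-|K_i|_{S_-})\ge0$. By minimality on $\del X$, every endpoint of an arc contributes $+1$ to one of these differences. Extend each arc radially to $L$. Along the arc, model the surfaces on the planes $x=0$ and $y=0$ in $\bR^3$. At each end, $L$ runs along one of the diagonals $x=\pm y$, and the two ends contribute with the same sign exactly when the two diagonals differ. Thus the arc has a ball neighborhood in which $S_+$ and $S_-$ are the two bands of a crossing. The sign of the contributions shows that the band in $S_+$ is positive.

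The boundary of this ball meets $S_+\cup S_-$ in a single circle. Replace the two bands by a disk spanning it, do so for every arc, and round the corner along $L$. The result is $F_0$. It is connected because $S_+$ and $S_-$ are.

If $\gamma$ is a circle of intersection, then $p_{S_+}^{-1}(\gamma)$ and $p_{S_-}^{-1}(\gamma)$ are parallel on $\del\nu(\gamma)$. Hence $|\gamma|_{S_+}=|\gamma|_{S_-}$, and definiteness forces $\gamma$ to vanish in both of the free abelian groups $H_1(S_\pm;\bZ)$. So $\gamma$ bounds orientable subsurfaces $S'_\pm$ in the interiors of $S_\pm$. The arcs end on $L$ and miss $\gamma$, so they miss $S'_\pm$.
\end{proof}

\begin{lem}
\label{l: embedded}
The double circles of $F_0$ can be smoothed to give a connected, embedded surface $F$. It carries an alternating diagram of $L$, represents $\zeta$, and satisfies
\[
2-\chi(F)=b_1(S_+)+b_1(S_-)-c=\xi(S_+)-\xi(S_-).
\]
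If $F$ is two-sided, then there are linear maps $H_1(S_\pm)\to H_1(F)$, compatible with inclusion into $Y$, for which \eqref{e: flows} and \eqref{e: dot} hold with $W=S_+$ and $B=S_-$.
\end{lem}

\begin{proof}
Suppose that there are $d$ double circles. By Lemma \ref{l: immersed}, each of their $2d$ preimages separates $F_0$, so together they cut it into $2d+1$ pieces. In any connected surface obtained by regluing these pieces, the gluing pattern is a tree, and so all $2d$ curves still separate.

Smooth the double circles one at a time. Cutting along the two preimages of the next one leaves three components, one of which has two boundary curves. One smoothing joins these two curves to each other. We choose the other, which keeps the surface connected.

Smoothing does not affect the Euler characteristic, the mod 2 homology class, or a neighborhood of the diagram. Moreover, $F_0$ differs from $S_+\cup S_-$ only within disjoint balls. Together with the counts \eqref{e: count} for $F_0$, this proves the second sentence of the Lemma.

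The circles cut $S_\pm$ into a tree of pieces, so $H_1(S_\pm)$ is the direct sum of the first homology groups of these pieces, modulo identifications among the circles. Each piece projects to $F$. If $F$ is two-sided, then it is orientable, and the separating curves are null-homologous in it. The projections therefore induce the required maps. The formulas persist because they are computed from cycles supported where $F$ and $F_0$ coincide.
\end{proof}

\section{Proof of the characterization.}
\label{s: proof}

Greene identifies $F$ as a sphere by means of the signature formula. The following Proposition takes the place of that step.

\begin{prop}
\label{p: seifert}
Suppose that the surface $F$ of Lemma \ref{l: embedded} is two-sided. Then it is null, and its Seifert form satisfies $\det(V-tV^{\mathsf T})\ne0$ for every real $t\ge0$. In particular, $V$ is nonsingular.
\end{prop}

\begin{proof}
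Use real coefficients, and define
\[
\Psi:H_1(S_+)\oplus H_1(S_-)\to H_1(F)\oplus\bR^c, \qquad \Psi(u,v)=\big(\bar u+\bar v,\,(u_x-v_x)_x\big).
\]
The domain and target have the same dimension by Lemma \ref{l: embedded}. Suppose that $\Psi(u,v)=(z,0)$, and put $w=\bar u-\bar v$. Both $w$ and $z$ vanish in $H_1(Y)$, so $V$ is defined on them. Since $u_x=v_x$ for all $x$, equation \eqref{e: dot} gives
\[
w\cdot z=2\,\bar u\cdot\bar v=2\sum_xu_x^2\ge0.
\]
Equations \eqref{e: V} and \eqref{e: flows} then give
\[
2V(w,z)=\langle w,z\rangle_F+w\cdot z=|\bar u|_F-|\bar v|_F+\sum_xu_x^2+\sum_xv_x^2=|u|_{S_+}-|v|_{S_-}.
\]
The right side is positive unless $u=v=0$. Taking $z=0$ shows that $\Psi$ is injective, so it is an isomorphism. Thus every $z\in H_1(F)$ arises in this way, and $F$ is null. For $z\ne0$ and $0\le t<1$, we obtain
\[
V(w,z)-tV(z,w)=(1-t)V(w,z)+t\,(w\cdot z)>0,
\]
so $V-tV^{\mathsf T}$ is nonsingular. Transposition handles $t>1$, and $V-V^{\mathsf T}$ is the intersection form of $F$.
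\end{proof}

The next Lemma is a version of the familiar bound on genus by the degree of the Alexander polynomial (compare \cite{mcmullen}).

\begin{lem}
\label{l: genus}
A closed, oriented, null surface $F\subset Y$ with nonsingular Seifert form has least genus in its integral homology class.
\end{lem}

\begin{proof}
Let $Y_\infty$ be the possibly disconnected $\bZ$-cover dual to $[F]$, and put $R=\bQ[t^{\pm1}]$. Let $\delta$ be the dimension over $\bQ$ of the $R$-torsion submodule of $H_1(Y_\infty)$. Let $F'$ be any closed, oriented, embedded surface homologous to $F$, with push-off maps $i_\pm$. The Mayer-Vietoris sequence
\[
H_1(F')\otimes R\xrightarrow{\,i_+-ti_-\,}H_1(Y\setminus F')\otimes R\to H_1(Y_\infty)\to H_0(F')\otimes R
\]
identifies this submodule with the torsion in the cokernel of $i_+-ti_-$. Its order is the greatest common divisor of the nonzero minors of largest size. The matrix has $b_1(F')$ columns and entries of degree at most one, so $\delta\le b_1(F')$.

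Now take $F'=F$. The kernel $U$ of $H_1(Y\setminus F)\to H_1(Y)$ is the image of $i_+-i_-$, so $\dim U\le b_1(F)$. It contains the images of $i_+$ and $i_-$, since $F$ is null. Linking with cycles in $F$ defines a map $U\to H_1(F)^*$ that carries $i_+$ and $i_-$ to $V$ and $V^{\mathsf T}$. This map is onto, so it is an isomorphism. Hence the cokernel of $i_+-ti_-$ is the direct sum of a free module and the module presented by $V-tV^{\mathsf T}$. As $\det V\ne0$, we get $\delta=b_1(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}]
Lemma \ref{l: embedded} supplies $F$, and (1) follows from Proposition \ref{p: seifert} and Lemma \ref{l: genus}. Assume from now on that $X$ is irreducible.

If $\zeta=0$, then $F$ separates $Y$. It is therefore two-sided and integrally null-homologous, so it is a sphere by (1). Each boundary component of $\nu(F)$ bounds a ball in $Y\setminus L$, necessarily on the side away from $F$. Thus $Y=S^3$, which proves (2).

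For (3), it suffices to show that $S_+\cap S_-\cap X$ contains no circle. Let $\gamma$ be one. We claim that the surfaces $S'_\pm$ of Lemma \ref{l: immersed} are disks. If $\zeta=0$, then $\chi(F_0)=2$, and they are subsurfaces of a sphere with connected boundary. If $Y$ is a rational homology sphere, then we argue as in \cite{greene}. The maps $H_1(S'_\pm)\to H_1(S_\pm)$ are injective, so $S'_\pm$ are $\pm$-definite Seifert surfaces for $\gamma$. They have Euler number zero, and they are homologous because $H_2(Y;\bZ)=0$. Proposition \ref{p: xi} gives $b_1(S'_+)=-b_1(S'_-)$, and the claim follows.

Choose $\gamma$ innermost on $S_+$. Then $S'_+\cup S'_-$ is an embedded sphere, and it bounds a ball in $X$. The connected set $S_-\setminus S'_-$ misses the sphere and contains $L$, so it misses the ball. Pushing $S'_-$ across the ball lowers the number of circles, a contradiction. Hence $F=F_0$, and (3) follows from Lemma \ref{l: immersed}.
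\end{proof}

\begin{proof}[Proof of Theorem \ref{t: iff}]
Propositions \ref{p: xi} and \ref{p: bound} give the inequality and show that the surfaces are definite when equality holds. Theorem \ref{t: main}(3) gives the converse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c: rp3}]
Given $S_\pm$, Theorem \ref{t: main} yields a chessboard diagram on a projective plane $F$. The sphere $\del\nu(F)$ bounds a ball in $Y\setminus L$, so $Y=\RP^3$.

Conversely, take a chessboard diagram on a projective plane $F$. If some region is not a disk, then there is a disk in $F$ that meets the diagram and whose boundary does not. The boundary of a thickening of this disk is a sphere in $Y \setminus L$, with part of $L$ on one side and a one-sided curve of $F$ on the other. This contradicts irreducibility. So the regions are disks, and the numbers $u_x$ and $v_x$ determine $u$ and $v$. Since $H_1(F)=0$, equation \eqref{e: flows} shows that $W$ and $B$ are definite, and Proposition \ref{p: bound} gives $\xi(W)-\xi(B)=1$.
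\end{proof}

\begin{ex}
\label{e: thickened}
Let $\Sigma$ be a closed, oriented surface of positive genus, and embed $\Sigma\times I$ in the mapping torus $Y$ of a hyperelliptic involution. The involution acts by $-1$ on $H_1(\Sigma)$. Hence twice a 1-cycle in $\Sigma\times I$ bounds the sum of the vertical chains above and below it and a chain in a fiber. Linking numbers in $Y$ are therefore half the signed counts of crossings, so definiteness in $Y$ agrees with definiteness in the sense of \cite{bk}.

If $S_\pm\subset\Sigma\times I$, then the construction of $F$ can be carried out in $\Sigma\times I$, since part (1) did not use the minimality of the number of circles. There $F$ is two-sided and homologous to $0$ or $\pm\Sigma$. By (1), in the first case it is a sphere. In the second, its genus is at most that of $\Sigma$, so it is incompressible and isotopic to $\Sigma$. In either case, $L$ is alternating on $\Sigma$, as Boden and Karimi proved.
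\end{ex}

\begin{ex}
\label{e: crossing}
Let $\Pi$ be a hyperbolic surface of genus one with three geodesic boundary components $\del_0,\del_+,\del_-$. Choose simple geodesic arcs $a_\pm$ from $\del_0$ to $\del_\pm$ that are perpendicular to the boundary and cross each other. Form an irreducible manifold $X$ by gluing a trefoil exterior to $\Pi\times S^1$ along each of $\del_\pm\times S^1$, matching the meridian with $\del_\pm$ and the longitude with $S^1$. The fibrations of the trefoil exteriors extend the projection to a map $\rho:X\to\Pi$. Fill $\del_0\times S^1$ with $D^2\times S^1$ to obtain $Y$, and let $K$ be the core.

The surfaces $\rho^{-1}(a_\pm)$ extend to Seifert surfaces $S_\pm$ for $K$ with the same framing. Their pairings are those of the trefoil fibers, so they are $\pm$-definite if we choose the handedness of the trefoils correctly. If they were isotopic to the surfaces of a chessboard diagram, then $c=0$ by \eqref{e: count}, so they could be made disjoint in $X$.

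To rule this out, pull back the universal cover of $\Pi$ to a cover $\widetilde X\to X$. Two crossing lifts of $a_\pm$ cut the universal cover of $\Pi$ into four quadrants, each containing an entire lift of $\del_0$. Their preimages are compact, connected, separating lifts of $S_\pm\cap X$. All four combinations of a side of one and a side of the other contain an entire component of $\del\widetilde X$. This property survives proper isotopy of either surface, and it fails for disjoint, connected, separating surfaces. Thus the conclusion of Theorem \ref{t: main}(3) does not hold for $S_\pm$.
\end{ex}

\section{Lattices, graphs, and one-sided surfaces.}
\label{s: lattices}

Homeomorphisms of an orientable surface preserve its integral intersection form up to sign. On a non-orientable surface, only a constraint mod 2 remains. This is a theorem of McCarthy and Pinkall and of Gadgil and Pancholi \cite{gp}.

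\begin{thm}
\label{t: homeo}
Let $F$ be a closed, connected, non-orientable surface. Every automorphism of $H_1(F;\bZ)$ that preserves the mod 2 intersection pairing is induced by a homeomorphism. \qed
\end{thm}

We use it to place the positive and negative parts of the Gordon-Litherland pairing on opposite sides of a curve. Adding a {\em trivial handle} to a surface means taking its connected sum with an unknotted torus in a small ball.

\begin{lem}
\label{l: split}
Let $F'\subset Y$ be a closed, connected, null, one-sided surface. For arbitrarily large values of $k$, the surface $F$ obtained by adding $k$ trivial handles to $F'$ has the following property. A simple closed curve $\gamma$ divides $F$ into subsurfaces $F_+$ and $F_-$, and $H_1(F)$ is the orthogonal direct sum of the images $P$ and $N$ of $H_1(F_+)$ and $H_1(F_-)$, with $P$ positive semidefinite and $N$ negative definite.
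\end{lem}

\begin{proof}
We use integer coefficients in this proof. Write $H_1(F)=\Lambda\oplus H$, where $\Lambda=H_1(F')$ and $H$ has a basis $\alpha_1,\beta_1,\dots,\alpha_k,\beta_k$ coming from the handles, with
\[
\langle\alpha_i,\beta_j\rangle=\delta_{ij},\qquad\langle\alpha_i,\alpha_j\rangle=\langle\beta_i,\beta_j\rangle=0.
\]
This sum is orthogonal for both the Gordon-Litherland pairing and the mod 2 intersection pairing, and the two pairings agree mod 2 on $H$.

Let $q$ be the number of negative eigenvalues of the pairing on $\Lambda\otimes\bQ$. Choose orthogonal elements $y_1,\dots,y_q\in\Lambda$ of negative self-pairing. After passing to multiples, $y_i\in2\Lambda$ and $\langle y_i,\Lambda\rangle\subset2\bZ$. Write $|y_i|=-2d_i$, and take any positive integer $r\ge\sum d_i$. Let $E$ be the sum of $r$ copies of the negative definite $E_8$ lattice, with pairing $(\,,)$. For each $i$, let $z_i\in E$ be a sum of $d_i$ roots, where all $\sum d_i$ roots used lie in different copies. The $z_i$ have the same Gram matrix as the $y_i$, and they extend to a basis $z_1,\dots,z_q,w_1,\dots,w_k$ of $E$. This specifies $k=8r-q\ge7r$. The assignments
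\[
z_i\mapsto y_i+\sum_j(z_i,w_j)\beta_j,\qquad w_i\mapsto\alpha_i+\tfrac12(w_i,w_i)\beta_i+\sum_{j>i}(w_i,w_j)\beta_j
\]
define an isometric embedding $E\to H_1(F)$. Its image $N$ is unimodular and pairs integrally with all of $H_1(F)$. Hence $H_1(F)=P\oplus N$, where $P=N^\perp$. The pairing on $H_1(F)$ has $q+k=\operatorname{rank}N$ negative eigenvalues, so $P$ is positive semidefinite.

It remains to realize this splitting by a curve. By the choice of the $y_i$, we have $\langle n,a\rangle\equiv n\cdot a\pmod 2$ for all $n\in N$ and $a\in H_1(F)$. Thus $N/2N$ is a nondegenerate subspace of the symplectic space $H/2H$, and $P/2P$ is its orthogonal complement in $H_1(F;\bZ/2)$. A curve $\gamma_0$ that cuts off the first $4r$ handles gives a second splitting $H_1(F)=P_0\oplus N_0$ with these properties. Choose a symplectic automorphism of $H/2H$ taking $N_0/2N_0$ to $N/2N$, and extend it by the identity on $\Lambda/2\Lambda$. The resulting isometry $\theta$ of $H_1(F;\bZ/2)$ takes $P_0/2P_0$ to $P/2P$.

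Because $GL_l(\bZ)\to GL_l(\bZ/2)$ is onto for every $l$, the map $\theta$ lifts to an isomorphism $N_0\to N$. Each of $P_0$ and $P$ is the direct sum of a free abelian group and the torsion subgroup $\bZ/2\subset\Lambda$, whose reduction $\theta$ fixes. So $\theta$ is block triangular on these summands, and it lifts to an isomorphism $P_0\to P$ as well. By Theorem \ref{t: homeo}, the sum of the two lifts is induced by a homeomorphism of $F$. Let $\gamma$ be the image of $\gamma_0$.
\end{proof}

\noindent
For example, if $F'=\RP^2\subset\RP^3$, then we can take $k=8$, and the splitting is $E_8\oplus-E_8$ modulo torsion.

Fix $F$ and $\gamma$ as in Lemma \ref{l: split}. Take a simplicial triangulation $\cT$ of $F$ whose 1-skeleton $G$ contains $\gamma$, and let $G^*$ be the dual graph. Let $A_+$ be the set of edges of $G$ in $F_+$, including those of $\gamma$, and let $A_-$ consist of the rest. Given positive integers $n=(n_e)$, form $G_n$ by replacing each $e\in A_+$ with $n_e$ parallel edges and each $e\in A_-$ with a path of $n_e$ edges. Let $L_n$ be the link given by the chessboard diagram on $F$ with a white disk at each vertex of $G_n$ and a positive band along each edge. Each edge $e$ of $G$ gives a twist region with $n_e$ crossings.

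\begin{lem}
\label{l: twist}
If all of the $n_e$ are sufficiently large, then the white surface of $L_n$ is positive definite and the black surface is negative definite.
\end{lem}

\begin{proof}
A class $u\in H_1(W)$ is a flow on $G_n$. It induces a flow $f$ on $G$ that represents $\bar u$ and satisfies $\sum_xu_x^2\ge\sum_{e\in A_-}n_ef_e^2$. The component $\bar u_N$ of $\bar u$ in $N$ is a linear function of $f$, and it vanishes if $f$ vanishes on $A_-$. Hence there is a constant $C$, independent of $n$ and $u$, such that
\[
|\bar u|_F\ge|\bar u_N|_F\ge-C\sum_{e\in A_-}f_e^2.
\]
If all $n_e\ge2C$, then \eqref{e: flows} gives $|u|_W\ge\frac12\sum_xu_x^2$, which is positive for $u\ne0$.

The graph dual to $G_n$ arises from $G^*$ by replacing $e^*$ with a path when $e\in A_+$ and with parallel edges when $e\in A_-$. A flow on $G^*$ that vanishes on the edges dual to $A_+$ is supported in $F_-$, so its component in $P$ is zero. The same reasoning now gives $|v|_B\le-\frac12\sum_xv_x^2$ once the $n_e$ are large.
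\end{proof}

To obtain hyperbolicity, we use the right-angled case of a theorem of Futer and Gu\'eritaud \cite[Theorem 1.1]{fg}.

\begin{thm}
\label{t: blocks}
Let $M$ be a handlebody and $\Gamma\subset\del M$ a 4-valent graph whose faces are disks with at least three sides. Suppose that every simple cycle of length at most four in the dual graph $\Gamma^*$ bounds a face of $\Gamma^*$. If an orientable 3-manifold results from deleting the vertices of $\Gamma$ from $M$ and gluing the faces in pairs, with the edges identified in fours, then it is hyperbolic. \qed
\end{thm}

\begin{lem}
\label{l: hyperbolic}
If $Y\setminus F$ is an open handlebody, then $L_n$ is a hyperbolic knot whenever the $n_e$ are sufficiently large and have suitable parities.
\end{lem}

\begin{proof}
The number of components of $L_n$ depends only on the parities of the $n_e$. If there are several components, then two of them share a twist region, since the diagram is connected. Changing the parity there merges them. We can therefore fix parities for which $L_n$ is a knot.

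Encircle each twist region by a crossing circle and remove all full twists, obtaining a fully augmented link $J$. The complement of $L_n$ results from that of $J$ by filling the crossing circles along the slopes $\pm1/\lfloor n_e/2\rfloor$. By Thurston's hyperbolic Dehn filling theorem \cite[Theorem 5.8.2]{thurston}, it suffices to show that $Y\setminus J$ is hyperbolic.

Cut $Y\setminus J$ along the crossing disks, undo the remaining half twists, cut along $F$, and shrink the remnants of $J$ to ideal vertices. This is the decomposition of Agol and D.~Thurston \cite[Appendix]{lackenby}, described in detail in \cite{purcell}. It takes place locally along $F$, and its edges are identified in fours. For a sphere in $S^3$ it yields two balls. Here it yields the single handlebody $M$ complementary to $F$, whose boundary double covers $F$.

To describe the resulting graph $\Gamma\subset\del M$, define a triangulation $\cT'$ of $F$. Its vertices are those of $G$ and $G^*$. Its edges join the center of each triangle of $\cT$ to its three corners, and they also include $e$ for $e\in A_+$ and $e^*$ for $e\in A_-$. The edges of the first kind correspond to the strands between twist regions. Each of the others joins the two regions pierced by a crossing circle. Lift $\cT'$ to a triangulation $\cT''$ of $\del M$. Then $\Gamma$ is the medial graph of $\cT''$: the faces of $\Gamma$ at vertices of $\cT''$ come from regions of $F$, and those at triangles come from halves of crossing disks. All faces have at least three sides.

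Since $\cT$ is simplicial, neither $G$ nor $G^*$ has loops or multiple edges. The same is therefore true of the 1-skeleta of $\cT'$ and $\cT''$. The dual graph $\Gamma^*$ is the bipartite graph of incidences between vertices and triangles of $\cT''$. It has no 2-cycle, as no triangle has a repeated vertex. A 4-cycle comes from two triangles with two vertices in common. These triangles share the unique edge between the two vertices, so the cycle bounds the face of $\Gamma^*$ around that edge. Theorem \ref{t: blocks} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: realize}]
Rubinstein proved that every nonzero class in $H_2(Y;\bZ/2)$ is represented by a closed, connected, one-sided surface whose complement is an open handlebody \cite[Theorem 1]{rubinstein}. Let $F'$ be such a representative of $\zeta$. It is null because $Y$ is a rational homology sphere. Adding trivial handles preserves the homology class, and the complement remains a handlebody. Lemmas \ref{l: split}, \ref{l: twist}, and \ref{l: hyperbolic} thus produce a hyperbolic knot with a chessboard diagram on $F$ whose surfaces $S_\pm$ are $\pm$-definite. We have $[S_++S_-]=[F]=\zeta$, and Proposition \ref{p: bound} gives
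\[
\xi(S_+)-\xi(S_-)=2-\chi(F')+2k,
\]
where $k$ can be arbitrarily large. By Proposition \ref{p: xi}, a single knot accounts for only finitely many of these values, so we obtain infinitely many knots.
\end{proof}

\end{document}
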